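\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Traveling waves for a quasilinear wave equation: a short proof]
{A short proof of the existence of traveling waves for a quasilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B32, 35L72; Secondary: 35C07, 35Q61}
\keywords{quasilinear wave equation, Kerr medium, traveling wave, implicit function theorem}

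\begin{abstract}
Bruell, Idzik and Reichel proved that guided modes of a $2+1$ dimensional wave
equation continue to small traveling waves when a quasilinear term
$\partial_t^2(\Gamma u^3)$ is added. We give a short proof of their main theorem,
in which $\Gamma$ is bounded. The problem is reduced to one fixed point equation
with a small factor in front of the nonlinearity. The spectral hypotheses are
needed at a single parameter value, and the branch is real-analytic. The same
scheme yields the waves of their companion theorem for $\Gamma=\gamma\delta_0$.
There the branch is analytic in all of their examples, while a counterexample
shows that their general hypotheses do not make it smooth.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the quasilinear wave equation
\begin{equation}\label{eq:Q}
-\Delta u+\partial_t^2\bigl(V(\lambda,y)u+\Gamma(y)u^3\bigr)=0,
\qquad (x,y)\in\T\times\R,
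\end{equation}
where $\T=\R/2\pi\mathbb Z$ and $V(\lambda,y)=\lambda V_0(y)+V_1(y)$ with a real
parameter $\lambda$. The function $V_0$ is bounded and $V_1$ may be a
distribution. The coefficient $\Gamma$ is either bounded (\emph{regular
$\Gamma$}) or equal to $\gamma\delta_0$ (\emph{distributional $\Gamma$}).

Maxwell's equations in a layered Kerr medium reduce to \eqref{eq:Q} for electric
fields $(0,0,u(t,x,y))^T$, with $V$ and $\Gamma$ describing the linear and the
cubic response of the material. The profile of a traveling wave
$u=\Phi(x-t,y)$ has to solve
\begin{equation}\label{eq:P}
-\Phi_{yy}-(1-\lambda V_0-V_1)\Phi_{xx}+\Gamma(\Phi^3)_{xx}=0 .
\end{equation}
Bruell, Idzik and Reichel \cite{BIR} showed that small solutions of \eqref{eq:P}
branch off from a simple guided mode $\Phi^*$ at $\lambda=\lambda_*$. This is
their Theorem~2.3 for regular $\Gamma$ and their Theorem~2.10 for distributional
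$\Gamma$. (All references to \cite{BIR} are to the arXiv version.)

For regular $\Gamma$ they invert a modified linear operator uniformly in
$\lambda$ by means of norm-resolvent continuity, differentiate the inverse with
respect to $\lambda$, and control the nonlinearity by a Gagliardo--Nirenberg
inequality. The Crandall--Rabinowitz theorem then gives the branch, and a
separate Lyapunov--Schmidt computation gives its curvature.

None of these steps is needed. The parameter and the nonlinearity enter
\eqref{eq:P} together, through
$\partial_x^2\bigl((\lambda-\lambda_*)V_0\Phi+\Gamma\Phi^3\bigr)$. It therefore
suffices to invert at $\lambda_*$. Moreover, the solvability condition is
\emph{linear} in $\lambda$, so $\lambda$ can be eliminated exactly. For
$\Phi=\e U$ there remains one equation
\[
U=\Phi^*+\e^2N(U),\qquad\text{and then}\qquad \lambda=\lambda_*-\e^2c(U),
\]
with explicit rational maps $N$ and $c$. Existence, analyticity and the
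bifurcation formulas can all be read off from it.

Some words on related work are in order. The sine ansatz and the solution space
are taken from \cite{BIR}. So is the reduction to the line $y=0$ for
distributional $\Gamma$, which also appears in \cite{KR}. Division by the
amplitude is the device behind the theorem of Crandall and Rabinowitz \cite{CR}.
Adjusting a parameter to remove the resonant term is the classical idea of the
Lindstedt--Poincar\'e and Lyapunov--Schmidt methods. Closest to our argument are
Dohnal and Siegl \cite{DS} and Dohnal and Romani \cite{DR}, who treat semilinear
eigenvalue problems. They too invert at the unperturbed eigenvalue, and the
analogue of $c(\Phi^*)$ gives their first eigenvalue correction; they find the
remainders by nested fixed point arguments. Variational constructions of waves
for related quasilinear problems, under different hypotheses, are given in
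\cite{KR,OR}.

\medskip

\textbf{Outline of the paper.} Section~\ref{S:main} states the results.
Section~\ref{S:not} sets up notation and recalls the implicit function theorem.
The main theorem, for regular $\Gamma$, is proved in Section~\ref{S:reg}.
Distributional $\Gamma$ is treated in Section~\ref{S:dist}, with examples in
Section~\ref{S:ex}. Neither proof uses a result of \cite{BIR}. The appendix
contains the counterexample and is not needed for either theorem.

\section{Main results}\label{S:main}

Let $X$ be the space of real functions in
$H^2(\T;L^2(\R))\cap H^1(\T;H^1(\R))$ that are odd in $x$. For $k\in\N$ put
\[
L^k_\lambda:=-\frac{d^2}{dy^2}+k^2(1-\lambda V_0-V_1):H^1(\R)\to H^{-1}(\R).
\]
Spectral notions refer to the operator in $L^2(\R)$ with domain
$D(L^k_\lambda)=\{\phi\in H^1(\R): L^k_\lambda\phi\in L^2(\R)\}$, and $\rho$
denotes the resolvent set.

\subsection{Main result for regular $\Gamma$}

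\begin{definition}[Weak solution, regular $\Gamma$]
A function $\Phi\in X$ is a \emph{weak solution} of \eqref{eq:P} if, for all
$\Psi\in H^1(\T;H^1(\R))$,
\begin{equation}\label{eq:weak}
\int_{\T\times\R}\bigl(\Phi_y\Psi_y-(1-\lambda V_0)\Phi_{xx}\Psi\bigr)
-\int_\T\langle V_1\Phi_x,\Psi_x\rangle_{H^{-1},H^1}\,dx
+\int_{\T\times\R}\Gamma(\Phi^3)_{xx}\Psi=0 .
\end{equation}
\end{definition}

The last integral exists by Lemma~\ref{lem:prod} below.

\begin{thm}[Traveling waves for regular $\Gamma$]\label{main1}
Let $\Gamma\in L^\infty(\R)$, $k_*\in\N$ and $\lambda_*\in\R$. Suppose that
\begin{itemize}
\item[(H0)] $V_0\in L^\infty(\R)$, and $V_1$ is a bounded operator from
$H^1(\R)$ to $H^{-1}(\R)$;
\item[(H1)] $L^{k_*}_{\lambda_*}$ is self-adjoint, and $0$ is an isolated simple
eigenvalue of it, with eigenfunction $\phi^*$;
\item[(H2)] $0\in\rho(L^k_{\lambda_*})$ for $k\ne k_*$;
\item[(H3)] there is $C>0$ with
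$k^2\|\phi\|_{L^2}+k\|\phi'\|_{L^2}\le C\|L^k_{\lambda_*}\phi\|_{L^2}$ for all
large $k$ and $\phi\in D(L^k_{\lambda_*})$.
\end{itemize}
If $\int_\R V_0(\phi^*)^2\,dy\neq0$, then there is a real-analytic curve
$(-\e_0,\e_0)\ni\e\mapsto(\Phi(\e),\lambda(\e))\in X\times\R$ of weak solutions
of \eqref{eq:P}, nontrivial for $\e\neq0$, such that
\begin{equation}\label{eq:first}
\Phi(0)=0,\qquad D_\e\Phi(0)=\Phi^*:=\phi^*(y)\sin(k_*x),\qquad
\lambda(0)=\lambda_*,\qquad\dot\lambda(0)=0,
\end{equation}
and
\begin{equation}\label{eq:curv}
\ddot\lambda(0)=-\frac32\,
\frac{\int_\R\Gamma(\phi^*)^4\,dy}{\int_\R V_0(\phi^*)^2\,dy}.
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem~2.3]{BIR}. The conditions $(L0)$--$(L3)$ there are
imposed on a whole interval $I_{\lambda_*}$, and at $\lambda=\lambda_*$ they give
(H0)--(H3). For small $\e_0$ the values $\lambda(\e)$ lie in $I_{\lambda_*}$.
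\end{rem}

\subsection{Main result for distributional $\Gamma$}

Now let $\Gamma=\gamma\delta_0$ and $V_1=W+\alpha\delta_0$ with
$\alpha,\gamma\in\R$. Put $\tilde X:=X\cap C_b(\R;H^2(\T))$ and
\[
q:=1-\lambda V_0-W,\qquad
L^k_{0,\lambda}:=-\frac{d^2}{dy^2}+k^2q:H^2(\R)\to L^2(\R).
\]

\begin{definition}[Weak solution, distributional $\Gamma$]
A function $\Phi\in X\cap C(\R;H^2(\T))$ is a \emph{weak solution} of
\eqref{eq:P} if \eqref{eq:weak} holds with
$\gamma\int_\T(\Phi^3)_{xx}(x,0)\Psi(x,0)\,dx$ as its last term.
\end{definition}

\begin{thm}[Traveling waves for distributional $\Gamma$]\label{main2}
Let $k_*\in\N$ and let $I\ni\lambda_*$ be an open interval. Suppose that
\begin{itemize}
\item[(D0)] $V_0$ and $W$ are bounded and even;
\item[(D1)] $0\in\rho(L^k_{0,\lambda})$ for all $(k,\lambda)\in\N\times I$;
\item[(D2)] $0$ is an isolated simple eigenvalue of $L^{k_*}_{\lambda_*}$, with
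eigenfunction $\phi^*$, and $0\in\rho(L^k_\lambda)$ for all other
$(k,\lambda)\in\N\times I$;
\item[(D3)] the solutions $\phi_k(\cdot;\lambda)\in H^2(0,\infty)$ of
$\phi''=k^2q\phi$, $\phi(0)=1$, are bounded in $L^2(0,\infty)$ uniformly in
$(k,\lambda)\in\N\times I$.
\end{itemize}
If $\int_\R V_0(\phi^*)^2\,dy\ne0$, then there is a continuous curve
$(-\e_0,\e_0)\ni\e\mapsto(\Phi(\e),\lambda(\e))\in\tilde X\times I$ of weak
solutions, nontrivial for $\e\ne0$, along which $\lambda(\e)$ and
$\Phi(\e)(\cdot,0)\in H^3(\T)$ are of class $C^1$. The derivatives
$D_\e\Phi(0)$ and $\ddot\lambda(0)$ exist, \eqref{eq:first} holds, and
\begin{equation}\label{eq:curv2}
\ddot\lambda(0)=-\frac32\,\frac{\gamma\,\phi^*(0)^4}{\int_\R V_0(\phi^*)^2\,dy}.
\end{equation}
The curve is real-analytic in $\tilde X\times\R$ if, in addition,
\begin{itemize}
\item[(D4)] the maps $\lambda\mapsto\phi_k(\cdot;\lambda)\in H^2(0,\infty)$
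extend holomorphically to a common complex disc around $\lambda_*$, and the
uniform bound of \textup{(D3)} holds on this disc.
\end{itemize}
\end{thm}

Apart from (D4), these are the hypotheses of \cite[Theorem~2.10]{BIR}. Our
conclusion departs from the one stated there in two points. First,
$\ddot\lambda(0)$ depends on the normalization of $\phi^*$, and the value
$-3\gamma/(4\int_\R V_0(\phi^*)^2\,dy)$ given there corresponds to
$\phi^*(0)^4=\frac12$. For $\phi^*(0)=1$, formula \eqref{eq:curv2} agrees with
\cite[Proposition~6.8]{BIR}.

Second, the curve is asserted there to be smooth without a condition like (D4),
although $\partial_\lambda\phi_k$ is not estimated in $L^2$ uniformly in $k$.
Condition (D4) holds in all examples of \cite{BIR}. We do not prove smoothness
without it, because that assertion is false for the sine series considered
there.

\begin{prop}\label{prop:counter}
There are $V_0,W,\alpha,\gamma$ satisfying \textup{(D0)--(D3)} and
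$\int_\R V_0(\phi^*)^2\,dy\neq0$ for which no $C^1$ curve of weak solutions in
$X\times\R$ satisfies \eqref{eq:first}.
\end{prop}

\section{Notation}\label{S:not}

The symbol $\lesssim$ stands for an inequality up to a constant factor, and
$\eqsim$ for such inequalities in both directions. We write $\|\cdot\|$ for the
$L^2$-norm in $y$ and $(\cdot,\cdot)$ for the inner product of
$L^2(\T\times\R)$. A function $f$ that is odd in $x$ is expanded as
$f=\sum_{k\in\N}f_k\sin(kx)$. The odd functions in $H^s(\T)$ form the space
$H^s_\sharp$, and those in $H^2(\T;L^2(\R))$ form the space $Z\supset X$. We use
the norms
\[
\|g\|_Z^2=\sum_kk^4\|g_k\|^2,\qquad
\|\Phi\|_X^2=\sum_k\bigl(k^4\|\Phi_k\|^2+k^2\|\Phi_k'\|^2\bigr).
\]

The functions $\psi(y)\sin(kx)$ and $\psi(y)\cos(kx)$ with $\psi\in H^1(\R)$ and
$k\geq0$ span a dense set of test functions in \eqref{eq:weak}, and the cosines
give zero by parity. Hence, for both kinds of $\Gamma$, the weak formulation is
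equivalent to
\begin{equation}\label{eq:modes}
L^k_\lambda\Phi_k=k^2\Gamma\,(\Phi^3)_k\quad\text{in }H^{-1}(\R)
\qquad\text{for all }k\in\N .
\end{equation}

The only nonlinear tool we need is the following.

\begin{lem}\label{lem:ift}
Let $N$ be a $C^1$ map from a neighborhood of a point $\xi_0$ of a Banach space
into that space. There is a closed ball around $\xi_0$ on which
$\xi\mapsto\xi_0+\tau N(\xi)$ is a contraction for all small $|\tau|$. Its fixed
point $\xi(\tau)$ is of class $C^1$, with $\xi(0)=\xi_0$ and $\xi'(0)=N(\xi_0)$,
and it is real-analytic if $N$ is.
\end{lem}

\begin{proof}
Take a ball on which $N$ and $DN$ are bounded. The regularity follows from the
$C^1$ and the analytic implicit function theorem \cite[\S15]{Deimling}, since
the $\xi$-derivative of $\xi-\xi_0-\tau N(\xi)$ at $\tau=0$ is the identity.
\end{proof}

\section{Existence of traveling waves for regular $\Gamma$}\label{S:reg}

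We need one estimate for the cubic term and one for the linear part.

\begin{lem}\label{lem:prod}
The pointwise product is a bounded trilinear map $X\times X\times X\to Z$.
\end{lem}

\begin{proof}
Since $H^1(\R)\subset L^\infty(\R)$, every $\Phi\in X$ satisfies
\begin{equation}\label{eq:trace}
\sup_y\|\Phi(\cdot,y)\|_{H^1(\T)}^2
\lesssim\sum_kk^2\|\Phi_k\|_{H^1(\R)}^2\le\|\Phi\|_X^2 .
\end{equation}
For $f,g,h\in H^2(\T)$, the derivative $(fgh)''$ is a sum of terms $f''gh$ and
$f'g'h$ and their permutations. Since $H^1(\T)\subset L^\infty(\T)$,
\[
\|f''gh\|_{L^2(\T)}+\|f'g'h\|_{L^2(\T)}
\lesssim\|f\|_{H^2(\T)}\|g\|_{H^1(\T)}\|h\|_{H^1(\T)} .
\]
Apply this to three elements of $X$ at fixed $y$, bound the last two factors by
\eqref{eq:trace}, and take the $L^2$-norm in $y$. The product is odd in $x$, so
this bounds its norm in $Z$.
\end{proof}

\begin{lem}\label{lem:K}
There is a bounded linear map $K:Z\to X$ such that
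$L^k_{\lambda_*}(Kg)_k=k^2g_k$ for all $k\in\N$ whenever $(g,\Phi^*)=0$.
\end{lem}

\begin{proof}
For $k\ne k_*$ let $S_k=(L^k_{\lambda_*})^{-1}$. By (H1), the part of
$L^{k_*}_{\lambda_*}$ in $\{\phi^*\}^\perp$ has a bounded inverse $S_{k_*}$,
which we extend by $S_{k_*}\phi^*=0$. Each $S_k$ is bounded from $L^2(\R)$ to
$H^1(\R)$ by the closed graph theorem. Hence the estimate
\[
k^2\|S_kf\|+k\|(S_kf)'\|\le C\|f\|,
\]
which (H3) provides for all but finitely many $k$, holds for all $k$ with a
larger $C$. Set $(Kg)_k:=k^2S_kg_k$. Then $\|Kg\|_X\le C\|g\|_Z$, and the
identity follows because $(g,\Phi^*)=0$ means $g_{k_*}\perp\phi^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We have $(V_0\Phi^*,\Phi^*)=\pi\int_\R V_0(\phi^*)^2\,dy\ne0$. For $U\in X$ near
$\Phi^*$ we may therefore define
\[
c(U):=\frac{(\Gamma U^3,\Phi^*)}{(V_0U,\Phi^*)}\in\R,\qquad
g(U):=\Gamma U^3-c(U)V_0U\in Z .
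\]
Both maps are real-analytic by Lemma~\ref{lem:prod}, since bounded functions of
$y$ act boundedly on $Z$. Lemma~\ref{lem:ift} gives a real-analytic solution
$U=U(\tau)\in X$, with $U(0)=\Phi^*$, of
\[
U=\Phi^*+\tau Kg(U).
\]
By construction $(g(U),\Phi^*)=0$, so Lemma~\ref{lem:K} yields
\[
L^k_{\lambda_*}U_k+\tau c(U)k^2V_0U_k=\tau k^2\Gamma\,(U^3)_k
\qquad\text{for all }k\in\N .
\]
The left-hand side is $L^k_\lambda U_k$ with $\lambda=\lambda_*-\tau c(U)$.
Taking $\tau=\e^2$ and multiplying by $\e$, we see that the real-analytic curve
\[
\Phi(\e):=\e\,U(\e^2),\qquad\lambda(\e):=\lambda_*-\e^2c\bigl(U(\e^2)\bigr)
\]
solves \eqref{eq:modes}. It satisfies \eqref{eq:first}, and $\Phi(\e)\ne0$ for
small $\e\neq0$. Finally $\ddot\lambda(0)=-2c(\Phi^*)$, which is \eqref{eq:curv}
because $\int_\T\sin^4(k_*x)\,dx=\frac34\pi$.
\end{proof}

\section{Existence of traveling waves for distributional $\Gamma$}\label{S:dist}

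Here the same scheme is applied to the trace $\Phi(\cdot,0)$. We may assume that
$I$ is bounded. Norms of $\phi_k$ are taken over $(0,\infty)$.

\begin{lem}\label{lem:phi}
Under \textup{(D0)} and \textup{(D1)}, the function
$\phi_k(\cdot;\lambda)\in H^2(0,\infty)$ exists, is unique, and is real-analytic
in $\lambda\in I$. If \textup{(D3)} holds too, then uniformly in $\lambda\in I$
\begin{equation}\label{eq:phi}
\|\phi_k\|\lesssim1,\qquad\|\phi_k'\|\lesssim k,\qquad
\|\phi_k\|_\infty\lesssim k^{1/2},\qquad\|\phi_k'\|_\infty\lesssim k^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and let $f_\lambda$ be the odd
function equal to $L^k_{0,\lambda}\chi$ on $(0,\infty)$. Then
$(L^k_{0,\lambda})^{-1}f_\lambda$ is odd, so
$\phi_k=\chi-(L^k_{0,\lambda})^{-1}f_\lambda$ is a solution on $(0,\infty)$, and
it is analytic in $\lambda$. The odd extension of a difference of two solutions
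lies in $\ker L^k_{0,\lambda}=\{0\}$.

The differential equation and (D3) give $\|\phi_k''\|\lesssim k^2$. Now
\eqref{eq:phi} follows from the half-line inequalities
$\|f'\|^2\le2\|f\|\|f''\|$ \cite[Theorem~259]{HLP} and
$\|f\|_\infty^2\le2\|f\|\|f'\|$.
\end{proof}

Extend $\phi_k$ evenly to $\R$. By uniqueness, every $H^1(\R)$-solution of
$\phi''=k^2q\phi$ on $\R\setminus\{0\}$ equals $\phi(0)\phi_k$. Moreover,
\begin{equation}\label{eq:d}
L^k_\lambda\phi_k=-k^2d_k(\lambda)\delta_0,\qquad\text{where}\qquad
d_k(\lambda):=\alpha+2k^{-2}\phi_k'(0_+;\lambda).
\end{equation}
So $L^k_\lambda$ has a kernel exactly when $d_k(\lambda)=0$, and the kernel is
then spanned by $\phi_k$. After rescaling $\e$ we may assume
$\phi^*=\phi_{k_*}(\cdot;\lambda_*)$. Integrating the derivative of the
Wronskian of $\phi_k(\cdot;\lambda)$ and $\phi_k(\cdot;\mu)$ gives
\begin{equation}\label{eq:green}
d_k(\lambda)-d_k(\mu)
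=2(\lambda-\mu)\int_0^\infty V_0\,\phi_k(y;\lambda)\phi_k(y;\mu)\,dy .
\end{equation}

\begin{lem}\label{lem:d}
After shrinking $I$, the functions $d_k'$ and $1/d_k$ with $k\neq k_*$ are
uniformly bounded on $I$. Furthermore
$d_{k_*}(\lambda)=(\lambda-\lambda_*)h(\lambda)$, where $h$ is real-analytic and
$h(\lambda_*)=\int_\R V_0(\phi^*)^2\,dy$.
\end{lem}

\begin{proof}
The claims on $d_k'$ and $d_{k_*}$ follow from \eqref{eq:green}, (D3) and
$d_{k_*}(\lambda_*)=0$. We have $\alpha\neq0$, since otherwise (D1) and (D2)
contradict each other. By (D2) the numbers $d_k(\lambda_*)$, $k\ne k_*$, are
nonzero, and by \eqref{eq:phi} they tend to $\alpha$. Thus they are bounded away
from zero, and the bound on $d_k'$ preserves this near $\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By \eqref{eq:phi}, the operators
\[
E_\lambda:H^3_\sharp\to\tilde X,\qquad
E_\lambda a:=\sum_ka_k\phi_k(y;\lambda)\sin(kx),
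\]
are uniformly bounded. They are strongly continuous in $\lambda$, since each
term is continuous. By \eqref{eq:d}, the function $\Phi=E_\lambda a$ solves
\eqref{eq:modes} if and only if $d_k(\lambda)a_k+\gamma(a^3)_k=0$ for all $k$.
For $a=\e v$ with $v_{k_*}=1$, and $\tau=\e^2\neq0$, this reads
\begin{equation}\label{eq:fix}
(v,\lambda)=\bigl(\sin(k_*x),\lambda_*\bigr)+\tau N(v,\lambda),\qquad
N(v,\lambda):=-\gamma\Biggl(\sum_{k\ne k_*}\frac{(v^3)_k}{d_k(\lambda)}\sin(kx),\
\frac{(v^3)_{k_*}}{h(\lambda)}\Biggr).
\end{equation}
The map $N$ is of class $C^1$ in $H^3_\sharp\times\R$ for $\lambda$ near
$\lambda_*$. Indeed, $H^3(\T)$ is an algebra, and by Lemma~\ref{lem:d} the
multipliers $1/d_k$ and their derivatives are uniformly bounded. So $D_vN$ is
continuous in norm, and $\partial_\lambda N$ exists and is continuous by
dominated convergence.

Let $(v(\tau),\Lambda(\tau))$ be the solution of \eqref{eq:fix} from
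Lemma~\ref{lem:ift}, and put
\[
\lambda(\e):=\Lambda(\e^2),\qquad\Phi(\e):=\e\,E_{\lambda(\e)}v(\e^2).
\]
This is a continuous curve of solutions with $C^1$ trace $\e v(\e^2)$, and
$\Phi(\e)/\e\to\Phi^*$ in $\tilde X$. From $\dot\lambda(\e)=2\e\Lambda'(\e^2)$
we get $\dot\lambda(0)=0$ and
$\ddot\lambda(0)=2\Lambda'(0)=-\frac32\gamma/h(\lambda_*)$, which is
\eqref{eq:curv2}.

Under (D4) the equation for $\phi_k$ extends to complex $\lambda$, and with it
\eqref{eq:phi}, \eqref{eq:green} and the bounds of Lemma~\ref{lem:d} on a
smaller disc. Cauchy's estimates then hold uniformly in $k$. Hence
$(1/d_k)_{k\ne k_*}\in\ell^\infty$ and $E_\lambda$ are analytic in $\lambda$
with respect to the norm, so $N$ and the curve are analytic.
\end{proof}

\section{Examples for distributional $\Gamma$}\label{S:ex}

The examples of \cite[Corollaries~2.13 and~2.14]{BIR} have the form
\[
V(\lambda,y)=\lambda\mathbf 1_{|y|\ge b}+\beta\mathbf 1_{|y|<b}+\alpha\delta_0,
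\qquad b\ge0,\quad\lambda_*<1,
\]
with either $\beta\le1$ or $b\sqrt{\beta-1}=\pi$. Let us check that they satisfy
(D4). Put $\kappa=\sqrt{1-\lambda}$ and $\sigma=\sqrt{1-\beta}$. On a small
complex disc around $\lambda_*$, the real part of $\kappa$ has a positive lower
bound. We have $\phi_k=w_k/w_k(0)$, where $w_k(y)=e^{-k\kappa(y-b)}$ for
$y\ge b$ and
\[
w_k(y)=\cosh\bigl(k\sigma(b-y)\bigr)
+\frac\kappa\sigma\sinh\bigl(k\sigma(b-y)\bigr)\qquad\text{for }0\le y\le b .
\]
For $\sigma=0$ this is read as $1+k\kappa(b-y)$. If $\beta\le1$, then $|w_k|$ is
nonincreasing and $|w_k(0)|\geq1$. If $\sigma b=\mathrm i\pi$, then $|w_k(0)|=1$
and $w_k$ is uniformly bounded. In both cases
$|\phi_k(y;\lambda)|\lesssim\min\{1,e^{-(y-b)\operatorname{Re}\kappa}\}$, which
gives (D4).

\appendix

\section{A branch that is not smooth}

We prove Proposition~\ref{prop:counter} with $k_*=1$, $\lambda_*=0$ and
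$\gamma=-1$. The potential contains a sequence of distant wells. The well with
index $n$ is almost resonant for the $n$-th harmonic at $\lambda=1/n$.

Let $n$ run through the powers of $3$ from a large power $n_0$ onwards. For
$|\lambda|<\frac14$ put
\[
R=n!,\qquad\eta=e^{-3nR/4},\qquad\nu=n^{-2}\bigl(\lambda-\tfrac1n\bigr),\qquad
\kappa_\pm=\sqrt{1-\eta\pm\nu}=1+O(n^{-2}).
\]
Set $q=1-\lambda$ on $[0,1]$. To the right of $1$ place consecutive blocks, one
for each $n$, in increasing order. Block $n$ consists of three intervals of
lengths $R$, $\frac{\pi}{2n}$, $R$, on which $q$ equals $\kappa_+^2$, $-1$,
$\kappa_-^2$, respectively. Let $y_n$ be the left end of the block and $p_n$ the
right end of its middle interval, the well. Note that $y_n=o(R)$.

The even extension of $q$ is affine in $\lambda$ and defines $V_0$ and $W$ with
(D0). Here $V_0=1$ on $[-1,1]$ and $|V_0|\le n_0^{-2}$ elsewhere. In Steps~1
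and~2 all implicit constants are independent of $k$, $n$, $n_0$ and $\lambda$.

\medskip
\emph{Step 1: Crossing one block.} Let $\phi\not\equiv0$ solve
$\phi''=k^2q\phi$, and put $z=-\phi'/(k\phi)$ and $J=[\frac34,\frac43]$. Then
$z'=k(z^2-q)$. Consider an interval on which $q=\kappa^2$ with $\kappa\in J$,
and suppose $z\in J$ at its right end. Then $z\in J$ throughout, $|z-\kappa|$
decays to the left at exponential rate at least $\frac32k$, and $|\phi|$ decays
to the right at rate at least $\frac34k$.

Suppose now that $z\in J$ at the right end of block $n$. Then
$\zeta:=z(p_n)=\kappa_-+O(e^{-kR})$. Let $\theta=\frac{k\pi}{2n}$. Solving across
the well, we find at distance $s\in[0,R]$ to the left of it
\[
\frac{2\kappa_+\phi}{\phi(p_n)}=Ae^{k\kappa_+s}+Be^{-k\kappa_+s},\qquad
A=(\kappa_++\zeta)\cos\theta+(\kappa_+\zeta-1)\sin\theta,\qquad B=O(1).
\]
If $k$ is not an odd multiple of $n$, then $|\cos\theta|\ge1/n$, while
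$\kappa_+\zeta-1=O(n^{-2})$. Hence $|A|\ge1/n$. If $k$ is an odd multiple of
$n$, then
\begin{equation}\label{eq:A}
|A|=1-\sqrt{(1-\eta)^2-\nu^2}+O(e^{-nR})\eqsim\eta+\nu^2 .
\end{equation}
In both cases $|A|\gtrsim e^{-3kR/4}$, so at $s=R$ the second term is
$O(e^{-R})$ times the first. Therefore $z(y_n)=\kappa_++O(e^{-R})\in J$ and
\begin{equation}\label{eq:amp}
|\phi(p_n)|\eqsim|A|^{-1}e^{-k\kappa_+R}|\phi(y_n)|\lesssim e^{-R/5}|\phi(y_n)| .
\end{equation}
In the well $|\phi|\lesssim|\phi(p_n)|$. Altogether
$|\phi(y)|\lesssim e^{-(y-y_n)/5}|\phi(y_n)|$ on the whole block. In particular,
$|\phi|$ at its right end is at most $\frac12|\phi(y_n)|$.

\medskip
\emph{Step 2: The hypotheses hold.} Take the solution with $z(y_m)=1$. By Step~1
it has $z\in J$ on $[0,1]$ and at every $y_n\le y_m$, and we normalize it by
$\phi(0)=1$. Along a subsequence $m\to\infty$ the values $z(0)$ converge. The
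limit solution $\phi_k$ has $z\in J$ on $[0,1]$ and at every $y_n$. Step~1 gives
$|\phi_k(y_n)|\le1$ and $\|\phi_k\|\lesssim1$, which is (D3).

The wells have finite total length, so $q-1$ is a uniform limit of
$L^2$-functions. By Weyl's theorem, $L^k_{0,\lambda}$ has essential spectrum
$[k^2,\infty)$. So has $L^k_\lambda$, whose resolvent differs by an operator of
finite rank. An odd or even element of $\ker L^k_{0,\lambda}$ is a multiple of
$\phi_k$ on $(0,\infty)$, since their Wronskian vanishes. It is zero because
$\phi_k(0)\phi_k'(0)\neq0$. This proves (D1).

Choose $\alpha=-2\phi_1'(0_+;0)\in[\frac32,\frac83]$. Then $d_1(0)=0$, and
$z(0)\in J$ gives
\begin{equation}\label{eq:dpos}
\tfrac16\le d_k(\lambda)\le\tfrac83\qquad\text{for }k\ge2 .
\end{equation}
Also $\int_0^\infty V_0\phi_1^2\,dy\ge e^{-8/3}-O(n_0^{-2})>0$. By
\eqref{eq:green}, $d_1(\lambda)\ne0$ for small $\lambda\neq0$. So (D2) holds on
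a small interval, and Theorem~\ref{main2} applies, with $\Lambda'(0)>0$.

\medskip
\emph{Step 3: The branch is not Lipschitz near $\e=0$.} Let $\tau>0$. Since
$\gamma=-1$ and \eqref{eq:dpos} holds, the iteration of \eqref{eq:fix} preserves
the form $v(x+\frac\pi2)=\sum_{k\text{ odd}}c_k\cos(kx)$ with all $c_k\ge0$. The
fixed point therefore has this form. It satisfies $c_1=1$ and
$c_{3k}\ge\tau c_k^3/(4d_{3k})\ge\tau c_k^3/11$. By induction,
\begin{equation}\label{eq:low}
|v_n(\tau)|\ge(\tau/11)^{(n-1)/2}\qquad\text{for every power $n$ of $3$}.
\end{equation}

For large $n$ choose small $\e_n,\e_n'>0$ with $\lambda(\e_n)=\frac1n$ and
$\lambda(\e_n')=\frac1n+n^2e^{-nR/3}$. These values correspond to $\nu=0$ and
$\nu=e^{-nR/3}$. We have $\e_n\eqsim n^{-1/2}$ and
$|\e_n-\e_n'|\lesssim n^{5/2}e^{-nR/3}$. At both values
$e^{-n\kappa_+R}\eqsim e^{-nR}$. Gronwall's inequality and $z(y_n)\in J$ give
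$e^{-O(ny_n)}\le|\phi_n(y_n)|\le1$. Thus \eqref{eq:A}, \eqref{eq:amp} and
\eqref{eq:low} yield, for the $n$-th sine coefficients,
\[
|\Phi(\e_n)_n(p_n)|\ge e^{-nR(1/4+o(1))},\qquad
|\Phi(\e_n')_n(p_n)|\lesssim e^{-nR/3}.
\]
By \eqref{eq:trace},
\[
\frac{\|\Phi(\e_n)-\Phi(\e_n')\|_X}{|\e_n-\e_n'|}\ge e^{nR(1/12-o(1))}\to\infty .
\]

\medskip
\emph{Step 4: There is no other branch.} Suppose that a $C^1$ curve of weak
solutions in $X\times\R$ satisfies \eqref{eq:first}. By \eqref{eq:modes}, its
sine coefficients are $a_k\phi_k$, where $a$ is its trace at $y=0$. By
\eqref{eq:first} and \eqref{eq:trace}, we may use $\e=a_1$ as a $C^1$ parameter
near $0$, and $v=a/\e$ tends to $\sin x$ in $H^1_\sharp$. The pair $(v,\lambda)$
solves \eqref{eq:fix}. Since $H^1(\T)$ is an algebra, Lemma~\ref{lem:ift} applies
to \eqref{eq:fix} in $H^1_\sharp\times\R$ as well. By uniqueness of the fixed
point, the curve coincides near $\e=0$ with the branch of Step~3, which is not
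$C^1$. \qed

\begin{thebibliography}{9}

\bibitem{BIR}
G.~Bruell, P.~Idzik, and W.~Reichel.
\newblock Traveling waves for a quasilinear wave equation.
\newblock {\em Nonlinear Anal.}, 225:113115, 2022. arXiv:2204.05570.

\bibitem{CR}
M.~G. Crandall and P.~H. Rabinowitz.
\newblock Bifurcation from simple eigenvalues.
\newblock {\em J. Functional Analysis}, 8:321--340, 1971.

\bibitem{Deimling}
K.~Deimling.
\newblock {\em Nonlinear Functional Analysis}.
\newblock Springer, Berlin, 1985.

\bibitem{DR}
T.~Dohnal and G.~Romani.
\newblock Eigenvalue bifurcation in doubly nonlinear problems with an
application to surface plasmon polaritons.
\newblock {\em NoDEA Nonlinear Differential Equations Appl.}, 28(1):Paper No.~9,
2021.

\bibitem{DS}
T.~Dohnal and P.~Siegl.
\newblock Bifurcation of nonlinear eigenvalues in problems with antilinear
symmetry.
\newblock arXiv:1504.00054, 2015.

\bibitem{HLP}
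G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\newblock {\em Inequalities}.
\newblock Cambridge University Press, second edition, 1952.

\bibitem{KR}
S.~Kohler and W.~Reichel.
\newblock Breather solutions for a quasi-linear $(1+1)$-dimensional wave equation.
\newblock {\em Stud. Appl. Math.}, 148(2):689--714, 2022.

\bibitem{OR}
S.~Ohrem and W.~Reichel.
\newblock Existence of traveling breather solutions to cubic nonlinear Maxwell
equations in waveguide geometries.
\newblock arXiv:2407.18729, 2024.

\end{thebibliography}

\end{document}
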